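\documentclass[10pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{bigtheo}{Theorem}
\renewcommand{\thebigtheo}{\Alph{bigtheo}}
\newtheorem{bigcory}[bigtheo]{Corollary}
\theoremstyle{definition}
\newtheorem{obs}[theo]{Remark}
\newtheorem{ex}[theo]{Example}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\cc}{\mathscr C}
\newcommand{\M}{\mathcal M}
\newcommand{\G}{\mathcal G}
\newcommand{\np}{{\hat\mu}}
\newcommand{\fl}[1]{\left\lfloor #1\right\rfloor}
\DeclareMathOperator{\ord}{ord}

\title{\bf The coefficients of the Dulac map and time of a hyperbolic saddle:\\ Closed formulas, meromorphy and order of the poles}
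\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the asymptotic expansions of the Dulac map and the Dulac time in a smooth unfolding of a hyperbolic saddle, with the hyperbolicity ratio $\lambda$ as an independent parameter. Mar\'{\i}n and Villadelprat computed the first few coefficients and conjectured that, for analytic unfoldings, all of them are meromorphic. Our main result, Theorem~\ref{A}, is a closed formula for every coefficient, valid on its whole domain, in terms of iterated incomplete Mellin transforms along the separatrices. The conjecture follows from it. We then determine, for every unfolding and generic transverse sections, the exact order of the pole of each coefficient at each rational value of $\lambda$. This gives the optimal universal bounds for these orders, and we compute the corresponding leading Laurent coefficients.
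\end{abstract}

\tableofcontents

\section{Introduction and statements of main results}

This paper is about the passage of orbits near a hyperbolic saddle in a family of planar vector fields. The passage is described by the \emph{Dulac map} $D$, which sends a section transverse to the stable separatrix to a section transverse to the unstable one, and by the \emph{Dulac time} $T$ that it takes. Their asymptotic expansions are a basic tool for counting the limit cycles and critical periodic orbits that bifurcate from a polycycle, see \cite{Dulac,R86,R98}. Mar\'{\i}n and Villadelprat established these expansions, with remainders uniform in the parameters, in \cite{MV20,MV21}. In \cite{MV24}, extending earlier formulas from \cite{MMV03}, they computed four coefficients of $D$ and up to five of $T$. They proved that these coefficients are meromorphic in the analytic setting and conjectured that the same is true of all the others. Their formulas have since been applied in \cite{MVcrit,MVkol,MVhemi,QS}. As far as we know, no general formula has been found and the conjecture has remained open. Here we compute all the coefficients, prove the conjecture and find the order of the poles. The numbering of the results quoted from \cite{MV24} is that of its arXiv version, which is the one we compare with.

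We work under the hypotheses of \cite{MV24}. Let $W\subset\R^N$ be open and let $\np=(\lambda,\mu)\in\hat W:=(0,+\infty)\times W$. Consider
\begin{equation}\label{X}
X_\np=\frac{1}{x^{n_1}y^{n_2}}\,Y,\qquad Y=xP_1(x,y;\np)\partial_x+yP_2(x,y;\np)\partial_y,
\end{equation}
where
\begin{itemize}
\item $n=(n_1,n_2)\in\Z_{\ge0}^2$, and $P_1,P_2\in\cc^\infty(\mathscr U\times\hat W)$ for an open set $\mathscr U\subset\R^2$ containing the origin,
\item $P_1(x,0;\np)>0$ and $P_2(0,y;\np)<0$ in $\mathscr U$, and $\lambda=-P_2(0,0;\np)/P_1(0,0;\np)$.
\end{itemize}
For $\iota=1,2$ let $\sigma_\iota(s;\np)=(\sigma_{\iota1},\sigma_{\iota2})$ be a $\cc^\infty$ transverse section, and put $\sigma_{\iota jk}=\partial_s^k\sigma_{\iota j}(0;\np)$. We assume $\sigma_{110}=\sigma_{220}=0$ and $\sigma_{120},\sigma_{210},\sigma_{111},\sigma_{221}>0$. We also assume that $\mathscr U$ contains $\{0\}\times I_1$ and $I_2\times\{0\}$ for open intervals $I_1\supset[0,\sigma_{120}]$ and $I_2\supset[0,\sigma_{210}]$. All our statements are local in the parameters, so these intervals can be taken fixed. For small $s>0$ the orbit of $X_\np$ through $\sigma_1(s)$ reaches $\sigma_2(D(s))$ after time $T(s)$. In the \emph{analytic setting} the $P_\iota$ and $\sigma_\iota$ are analytic in all their variables. We write $\cc^\varpi$, with $\varpi\in\{\infty,\omega\}$, to treat both settings together, and we usually omit $\np$.

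Put $n_2^*=\max(n_2,1)$. Put $T_0=-1/P_1(0,0)$ if $n=(0,0)$ and $T_0=0$ otherwise. Define
\begin{gather*}
\Lambda_n=(\Z_{\ge n_1}\times\{0\})\cup(\Z_{\ge0}\times\Z_{\ge n_2}),\\
D_{ij}^n=\{\lambda>0:\ i+\lambda j=i'+\lambda j'\text{ for some }(i',j')\in\Lambda_n\setminus\{(i,j)\}\},
\end{gather*}
and write $\Lambda_0$ and $D_{ij}^0$ for these sets when $n=(0,0)$. Each $D_{ij}^n$ is a discrete set of rational numbers. Whenever we write $\lambda_0=p/q$, the integers $p,q\ge1$ are coprime and $\alpha:=p-\lambda q$. We shall use the following part of \cite[Theorems A and B]{MV21}, see also \cite[Theorem 1.6]{MV24}.

\begin{theo}[Mar\'{\i}n and Villadelprat]\label{old}
There are $\cc^\infty$ functions $\Delta_{ij}$ on $((0,+\infty)\setminus D^0_{ij})\times W$, for $(i,j)\in\Lambda_0$, and $T_{ij}$ on $((0,+\infty)\setminus D^n_{ij})\times W$, for $(i,j)\in\Lambda_n$, such that if $\lambda\notin\Q$ then, as $s\to0^+$,
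\[
D(s)\sim s^\lambda\sum_{(i,j)\in\Lambda_0}\Delta_{ij}s^{i+\lambda j},\qquad
T(s)\sim T_0\log s+\sum_{(i,j)\in\Lambda_n}T_{ij}s^{i+\lambda j}.
\]
Let $\lambda_0=p/q$ and let $(i,j)\in\Lambda_n$ satisfy $(i+rp,j-rq)\notin\Lambda_n$ for all $r\ge1$. Then the coefficients of the polynomial
\[
\boldsymbol T_{ij}^{\lambda_0}(w)=\sum_{r\ge0,\ (i-rp,j+rq)\in\Lambda_n}T_{i-rp,j+rq}\,(1+\alpha w)^r
\]
extend $\cc^\infty$ to $\{\lambda_0\}\times W$. The same holds for $\boldsymbol\Delta^{\lambda_0}_{ij}(w)$, defined likewise with $\Delta_{ij}$ and $\Lambda_0$.
\end{theo}

These polynomials, evaluated at the Ecalle--Roussarie compensator $w=(s^{-\alpha}-1)/\alpha$, are the coefficients of the expansions of \cite{MV21} that hold uniformly for $\lambda$ near $\lambda_0$.

Our formulas use the incomplete Mellin transform introduced in \cite{MV24}. If $f$ is smooth on an open interval containing $0$ and $\beta\notin\Z_{\ge0}$, then $\M_\beta f$ is the only smooth solution of $uh'-\beta h=f$ on that interval. Its integral expression is recalled in Appendix~\ref{ap}. We also set
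\[
\M_0f(u)=f(0)\log u+\int_0^u\big(f(z)-f(0)\big)\frac{dz}{z},
\]
which is needed only when $n=(0,0)$. Let $\lambda_1=1/\lambda$ and $\lambda_2=\lambda$, and define
\begin{align*}
L_1(u)&=\exp\int_0^u\Big(\frac{P_1}{P_2}(0,z)+\frac1\lambda\Big)\frac{dz}z,&
L_2(u)&=\exp\int_0^u\Big(\frac{P_2}{P_1}(z,0)+\lambda\Big)\frac{dz}z,\\
M_{1k}(u)&=\frac{L_1^k(u)}{k!}\,\partial_x^k\Big(\frac{P_1}{P_2}\Big)(0,u),&
M_{2k}(u)&=\frac{L_2^k(u)}{k!}\,\partial_y^k\Big(\frac{P_2}{P_1}\Big)(u,0),\\
A_{1k}(u)&=\frac{L_1^k(u)}{(k-n_1)!}\,\partial_x^{k-n_1}\Big(\frac1{P_2}\Big)(0,u),&
A_{2k}(u)&=\frac{L_2^k(u)}{(k-n_2)!}\,\partial_y^{k-n_2}\Big(\frac1{P_1}\Big)(u,0),
\end{align*}
with $k\ge1$ for $M_{\iota k}$ and $k\ge n_\iota$ for $A_{\iota k}$. In the next formulas each operator acts on the whole product to its right. For $\beta\in\R$ let $E_{\iota0}(\beta;u)=1$ and
\begin{align}
E_{\iota k}(\beta;\cdot)&=\sum_{0=k_0<\dots<k_r=k}(-1)^r\prod_{l=0}^{r-1}(\beta+k_l)\;
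\M_{k_r\lambda_\iota}M_{\iota,k_r-k_{r-1}}\cdots\M_{k_1\lambda_\iota}M_{\iota,k_1-k_0},\label{E}\\
C_k&=\sum_{n_1\le k_0<\dots<k_r=k}(-1)^r\prod_{l=0}^{r-1}k_l\;
\M_{\frac{k_r}\lambda-n_2}M_{1,k_r-k_{r-1}}\cdots\M_{\frac{k_1}\lambda-n_2}M_{1,k_1-k_0}\,\M_{\frac{k_0}\lambda-n_2}A_{1k_0},\label{C}\\
B_j&=\frac1j\sum_{l=n_2^*}^jl\,A_{2l}\,E_{2,j-l}(-j;\cdot)\quad\text{for }j\ge n_2^*,\qquad B_0=A_{20}\quad\text{if }n_2=0.\label{Bj}
\end{align}
In \eqref{C} we allow $r=0$ and omit the terms with $k_0=0<r$.

The sections enter through finitely many Taylor coefficients. Writing $[s^i]f$ for the coefficient of $s^i$ in the Taylor series of $f$ at $s=0$, we put
\begin{align*}
F_i(\beta)&=\sum_{k=0}^i\,[s^{i-k}]\ \sigma_{12}^{\beta}\,E_{1k}(\lambda\beta;\sigma_{12})\Big(\frac{\sigma_{11}}{sL_1(\sigma_{12})}\Big)^{\lambda\beta+k},\\
G_j(\beta)&=\sum_{k=0}^j\,[s^{j-k}]\ \sigma_{21}^{\lambda\beta}\,E_{2k}(\beta;\sigma_{21})\Big(\frac{\sigma_{22}}{sL_2(\sigma_{21})}\Big)^{\beta+k},\\
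\tau_j&=\sigma_{210}^{n_1-j\lambda}(\M_{j\lambda-n_1}B_j)(\sigma_{210})
+\sum_{l=n_2}^{j-1}\sum_{k=0}^{j-l-1}\frac{G_k(l-j)}{j-l}\,[s^{j-l-1-k}]\ \sigma_{21}'\,\sigma_{21}^{n_1-l\lambda-1}B_l(\sigma_{21}).
\end{align*}
The last definition is for $j\ge n_2$, and we set $\tau_j=0$ for $j<n_2$. Our main result is the following.

\begin{bigtheo}\label{A}
For every $n\in\Z^2_{\ge0}$ the coefficients in Theorem~\ref{old} are as follows.
\begin{enumerate}[$(a)$]
\item If $(i,j)\in\Lambda_0$ and $\lambda\notin D^0_{ij}$, then $\displaystyle\Delta_{ij}=\frac1{j+1}\,F_i(j+1)\,G_j(-j-1)$.
\item If $(i,j)\in\Lambda_n$, $j\ge1$ and $\lambda\notin D^n_{ij}$, then $T_{ij}=F_i(j)\,\tau_j$.
\item If $(i,0)\in\Lambda_n$ and $\lambda\notin D^n_{i0}$, then
\[
T_{i0}=\delta_{i0}\tau_0+\frac{T_0}\lambda\,\partial_\beta F_i(0)-\sum_{k=n_1}^i[s^{i-k}]\ \sigma_{12}^{n_2}\,C_k(\sigma_{12})\Big(\frac{\sigma_{11}}{sL_1(\sigma_{12})}\Big)^k,
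\]
where $\delta_{i0}$ is the Kronecker symbol and the middle term is absent if $n\ne(0,0)$.
\end{enumerate}
\end{bigtheo}

The product form in $(a)$ and $(b)$ makes explicit the factorization in \cite[Theorem A$(a)$]{MV24}, whose local version is due to Roussarie \cite{R86}. The formulas for $T_{n_1+1,0}$ and $T_{20}$ in \cite{MV24} exclude certain values $\lambda=1/k$ at which these coefficients are defined. No value is excluded here. As a consequence we obtain the conjecture stated after Corollary~B in \cite{MV24}.

\begin{bigcory}\label{B}
In the analytic setting the following holds for all $(i,j)$.
\begin{enumerate}[$(a)$]
\item $\Delta_{ij}$ and $T_{ij}$ are meromorphic on $\hat W$, with poles only along $D_{ij}^0\times W$ and $D^n_{ij}\times W$, respectively.
\item The coefficients of $\boldsymbol\Delta^{\lambda_0}_{ij}(w)$ and $\boldsymbol T^{\lambda_0}_{ij}(w)$ are analytic in a neighbourhood of $\{\lambda_0\}\times W$.
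\end{enumerate}
\end{bigcory}

We return to the smooth setting and ask for the order of the poles. Fix $\mu\in W$ and $\lambda_0=p/q$. We call a function of $\lambda$ \emph{regular} if it extends smoothly to $\lambda_0$, and we denote by $\ord f$ the least $\ell\ge0$ such that $\alpha^\ell f$ is regular. By \cite[Lemma 3.1]{MV24} both $\ord\Delta_{ij}$ and $\ord T_{ij}$ are at most $i/p+j/q$.

The true order is governed by the normal form of the saddle. There are unique series $a,b\in\zeta\R[[\zeta]]$, independent of $\lambda$, and unique formal power series $g,\vartheta$ in $(x,y)$, with regular coefficients and no constant term, such that
\begin{equation}\label{NF}
Yg=-\lambda P_1-P_2+P_1a(\zeta),\qquad Y\vartheta=x^{n_1}y^{n_2}+T_0P_1-P_1b(\zeta),\qquad\text{where }\zeta=x^py^qe^{qg},
\end{equation}
see Lemma~\ref{normal}. Write $a=\sum a_m\zeta^m$ and $b=\sum b_m\zeta^m$, and let $d,\kappa\in\N\cup\{\infty\}$ be their orders of vanishing. In the coordinates $x$ and $\eta=ye^g$ we have $Y/P_1=x\partial_x+\eta(-\lambda+a(x^p\eta^q))\partial_\eta$. Thus $d$ is the index of the first non-zero saddle quantity at $\lambda_0$, and $\kappa$ is its counterpart for the time. One always has
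\[
\kappa\ge\kappa_0:=\max\big(\lceil n_1/p\rceil,\lceil n_2^*/q\rceil\big).
\]
Define
\begin{equation}\label{Phi}
\Phi(\zeta)=-\int_0^\zeta\frac{a(z)}{\alpha+qa(z)}\frac{dz}z,\qquad
\Psi(\zeta)=\int_0^\zeta\frac{b(z)}{\alpha+qa(z)}\frac{dz}z,\qquad
\Xi_m=\frac1m[\zeta^m]\frac{b\,e^{-mq\Phi}}{\alpha+qa}.
\end{equation}
The coefficients of $\Phi$ and $\Psi$, and the $\Xi_m$, are polynomials in $1/\alpha$. For $j\ge n_2^*$ let $\ell_j=\lfloor(j-n_2^*)/(dq)\rfloor$. Put $\chi_j=1$ if $q$ divides $j$ and $\Xi_{j/q}$ has degree $\ell_j+1$, and put $\chi_j=0$ otherwise. None of these numbers depends on the sections. If $d=\infty$ we use the conventions $m/\infty=0$ and $0\cdot\infty=0$.

\begin{bigtheo}\label{thC}
Fix $\mu\in W$ and $\lambda_0=p/q$. For any pair of sections, $T_{i0}$ is regular if $i<\kappa p$, and
\begin{align*}
\ord\Delta_{ij}&\le\fl{\frac i{dp}}+\fl{\frac j{dq}},\\
\ord T_{i0}&\le1+\fl{\frac{i-\kappa p}{dp}}\quad\text{if }i\ge\kappa p,\\
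\ord T_{ij}&\le\fl{\frac i{dp}}+\ell_j+\chi_j\quad\text{if }j\ge n_2^*.
\end{align*}
Each of these inequalities is an equality when the $(i+j+1)$-jet of $(\sigma_1,\sigma_2)$ at $s=0$, taken at $\lambda=\lambda_0$, belongs to a certain open and dense set. The first one is an equality for all sections if $i$ is a multiple of $dp$ and $j$ is a multiple of $dq$.
\end{bigtheo}

The vector field is arbitrary in this statement. Some condition on the sections is needed for equality, see Example~\ref{model}. The theorem shows in particular that all the $\Delta_{ij}$ are regular at $\lambda_0$ if and only if $d=\infty$, that is, if and only if the saddle at $\lambda_0$ is formally orbitally linearizable. It also gives the best bounds that hold for all families. Put $\bar\chi_j=1$ if $q$ divides $j$ and $\lceil n_1/p\rceil\le\lceil n_2^*/q\rceil$, and $\bar\chi_j=0$ otherwise.

\begin{bigcory}\label{D}
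Let $\lambda_0=p/q$. For a $\cc^\varpi$ family, the product of each coefficient by $\alpha^\ell$ extends $\cc^\varpi$ to $\{\lambda_0\}\times W$, where
\[
\ell=\begin{cases}
\lfloor i/p\rfloor+\lfloor j/q\rfloor&\text{for }\Delta_{ij},\\[2pt]
\max\big(0,\lfloor i/p\rfloor-\kappa_0+1\big)&\text{for }T_{i0},\\[2pt]
\lfloor i/p\rfloor+\lfloor(j-n_2^*)/q\rfloor+\bar\chi_j&\text{for }T_{ij}\text{ with }j\ge n_2^*.
\end{cases}
\]
For every $n$, $\lambda_0$ and $(i,j)$ this value of $\ell$ is optimal, even when the $P_\iota$ and $\sigma_\iota$ are polynomials.
\end{bigcory}

The upper bound for $\Delta_{ij}$ in this corollary is implicit in the proof of \cite[Lemma 3.1]{MV24}. The corollary shows that a pole of $\Delta_{ij}$ can occur at every point of $D^0_{ij}$, whereas some points of $D^n_{ij}$ are removable singularities of $T_{ij}$ for all families. The leading Laurent coefficients are given in Proposition~\ref{res}.

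The proof in \cite{MV24} uses a finitely smooth linearization near the saddle and two auxiliary sections, which are then eliminated from each formula. We solve instead the linear equations for a first integral and for a time function, formally along the whole of each separatrix, and then apply Lagrange inversion. Computing the passage from a first integral is a classical idea, and so is integrating the normal form in the resonant monomial \cite{Dulac,R86,R98}. For normal forms that keep track of time see \cite{MMV08}. Our series are formal throughout and we make no claim about their convergence.

Section~\ref{s2} contains the proofs of Theorem~\ref{A} and Corollary~\ref{B}. In Section~\ref{s3} we find the polar part of each coefficient and prove Theorem~\ref{thC} and Corollary~\ref{D}. Section~\ref{s4} gives examples and compares our formulas with those of \cite{MV24}. Appendix~\ref{ap} collects the facts that we need about $\M_\beta$.

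\section{Proof of Theorem \ref{A}}\label{s2}

We use the Lagrange inversion formula in the following form, see \cite{Gessel}. Let $\G(s)=sG(s)$ and $h(s)$ be formal power series over a commutative $\Q$-algebra, with $G(0)$ invertible. Then
\begin{equation}\label{Lag}
[z^j]\,h(\G^{-1}(z))=\frac1j[s^{j-1}]\,h'(s)G(s)^{-j}\qquad\text{for }j\ge1.
\end{equation}

Formal functions along the separatrices are the elements of $\mathcal R_1=\cc^\infty(I_1)[[x]]$ and $\mathcal R_2=\cc^\infty(I_2)[[y]]$. Taylor expansion maps both rings to $\R[[x,y]]$ and commutes with $Y$. If $\psi\in\mathcal R_\iota$, then $\psi\circ\sigma_\iota$ is a well-defined formal power series in $s$. We use the coordinates $(u,v)=(y,x/L_1(y))$ in $\mathcal R_1$ and $(u,v)=(x,y/L_2(x))$ in $\mathcal R_2$. By the definitions of $L_\iota$ and $M_{\iota k}$, the vector fields $Z_1=Y/P_2$ and $Z_2=Y/P_1$ become
\[
Z_\iota=u\partial_u+v\Big(-\lambda_\iota+\sum_{k\ge1}M_{\iota k}(u)v^k\Big)\partial_v.
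\]
Hence, for real $c$ and $\gamma$,
\begin{equation}\label{Z}
Z_\iota\Big(u^c\sum_kh_k(u)v^{\gamma+k}\Big)=u^c\sum_k\Big(uh_k'-\big((\gamma+k)\lambda_\iota-c\big)h_k+\sum_{m<k}(\gamma+m)M_{\iota,k-m}h_m\Big)v^{\gamma+k}.
\end{equation}
In the next three lemmas $\np$ is fixed and $\lambda$ is irrational.

\begin{lem}\label{formal}
Let $f\in\cc^\infty(\mathscr U)$ vanish at the origin. In each of the rings $\mathcal R_1$, $\mathcal R_2$ and $\R[[x,y]]$ the equation $Y\psi=f$ has a unique solution vanishing at the origin. The first two solutions, $\psi^1$ and $\psi^2$, have the third one, $\psi^0$, as their Taylor series. The solution in $\mathcal R_\iota$ is also unique modulo any power of $v$.
\end{lem}

\begin{proof}
Write $\psi=\sum h_k(u)v^k$. By \eqref{Z} the equation is a triangular system $uh_k'-k\lambda_\iota h_k=f_k$, where $f_k$ is determined by $f$ and $h_0,\dots,h_{k-1}$. We have $f_0(0)=0$, so there is exactly one $h_0$ with $h_0(0)=0$. For $k\ge1$ the only smooth solution is $h_k=\M_{k\lambda_\iota}f_k$. In $\R[[x,y]]$ the system is also triangular, with diagonal entries $P_1(0,0)(k-\lambda l)\neq0$ for $(k,l)\ne(0,0)$. Uniqueness in this last ring gives the assertion on Taylor series.
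\end{proof}

Let $\gamma_s$ be the arc of orbit from $\sigma_1(s)$ to $\sigma_2(D(s))$, parametrized by the time $t$ of $Y$.

\begin{lem}\label{approx}
In the situation of Lemma~\ref{formal}, for each $m\in\N$ there is $\psi_m\in\cc^\infty(I_2\times I_1)$ that agrees with $\psi^1$ modulo $x^m$ and with $\psi^2$ modulo $y^m$. With $\nu=\min(1,\lambda/4)$, it satisfies
\[
\int_{\gamma_s}f\,dt=\psi_m(\sigma_2(D(s)))-\psi_m(\sigma_1(s))+O(s^{m\nu}|\log s|).
\]
\end{lem}

\begin{proof}
Write $\psi^1=\sum\psi^1_k(y)x^k$, $\psi^2=\sum\psi^2_l(x)y^l$ and $\psi^0=\sum\psi^0_{kl}x^ky^l$, and take
\[
\psi_m=\sum_{k<m}\psi_k^1(y)x^k+\sum_{l<m}\psi_l^2(x)y^l-\sum_{k,l<m}\psi^0_{kl}x^ky^l.
\]
Since $\psi^1$ and $\psi^2$ have the Taylor series $\psi^0$, this function has the required jets along the axes. The field $Y$ preserves the ideals generated by $x^m$ and by $y^m$, so $Y\psi_m-f$ vanishes to order $m$ on both axes. It is therefore $O((xy)^m)$ near the two segments of separatrix. It remains to see that $\gamma_s$ has duration $O(|\log s|)$ and that $xy=O(s^\nu)$ on it.

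Put $\varrho=P_1(0,0)$ and take a small square $Q=[0,\varepsilon]^2$ on which $\varrho/2\le P_1\le2\varrho$ and $P_2\le-\lambda\varrho/2$. The arc spends a bounded time before entering $Q$ and after leaving it, and it enters $Q$ with $x$ comparable to $s$. Since $\dot x\ge\varrho x/2$ in $Q$, the duration is $O(|\log s|)$. Moreover $Y\log(x^{\lambda/4}y)=\frac\lambda4P_1+P_2$ is bounded, and it is non-positive in $Q$. So $x^{\lambda/4}y=O(s^{\lambda/4})$ on the whole arc. As $x$ and $y$ are bounded, this gives $xy=O(s^\nu)$.
\end{proof}

Let $\phi$ and $\tilde\theta$ be the solutions given by Lemma~\ref{formal} for $f=-\lambda P_1-P_2$ and for $f=x^{n_1}y^{n_2}+T_0P_1$, respectively. Both functions $f$ vanish at the origin. Define
\[
H=x^\lambda ye^\phi,\qquad\theta=\tilde\theta-T_0\log x,\qquad\text{so that}\qquad YH=0,\qquad Y\theta=x^{n_1}y^{n_2}.
\]

\begin{lem}\label{explicit}
For $\beta\in\R$ we have, along $x=0$,
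\begin{equation}\label{side1}
H^\beta=y^\beta\sum_{k\ge0}E_{1k}(\lambda\beta;y)\,v^{\lambda\beta+k},\qquad
\theta=y^{n_2}\sum_{k\ge n_1}C_k(y)v^k-\frac{T_0}\lambda\log H,
\end{equation}
and, along $y=0$,
\begin{equation}\label{side2}
H^\beta=x^{\lambda\beta}\sum_{k\ge0}E_{2k}(\beta;x)\,v^{\beta+k},\qquad
\theta=\sum_{j\ge n_2}\Theta_j(x)H^j,\quad\text{where }\Theta_j=x^{n_1-j\lambda}\M_{j\lambda-n_1}B_j.
\end{equation}
\end{lem}

\begin{proof}
Restricting the equation for $\phi$ to the axes gives $\phi(0,y)=-\lambda\log L_1(y)$ and $\phi(x,0)=-\log L_2(x)$. Hence $H^\beta=u^{\gamma\lambda_\iota}\sum h_k(u)v^{\gamma+k}$ with smooth $h_k$ and $h_0=1$, where $\gamma=\lambda\beta$ if $\iota=1$ and $\gamma=\beta$ if $\iota=2$. By \eqref{Z}, the equation $Z_\iota H^\beta=0$ means that
\[
h_k=-\M_{k\lambda_\iota}\sum_{m<k}(\gamma+m)M_{\iota,k-m}h_m\qquad\text{for }k\ge1.
\]
Iterating this recursion gives $h_k=E_{\iota k}(\gamma;\cdot)$.

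In the same way, \eqref{C} is the solution of
\[
C_k=\M_{k/\lambda-n_2}\Big(A_{1k}-\sum_{n_1\le m<k}mM_{1,k-m}C_m\Big).
\]
By \eqref{Z} it follows that $Z_1(y^{n_2}\sum C_kv^k)=y^{n_2}\sum A_{1k}v^k=x^{n_1}y^{n_2}/P_2$. So the expression for $\theta$ in \eqref{side1} solves the right equation. After adding $T_0\log x$, it belongs to $\mathcal R_1$ and vanishes at the origin. This is clear if $n\ne(0,0)$. If $n=(0,0)$, it holds because $A_{10}(0)=T_0/\lambda$, so that the terms in $\log y$ cancel. The uniqueness in Lemma~\ref{formal} now proves \eqref{side1}.

Along $y=0$ put $K=x^{-\lambda}H=v+O(v^2)\in\mathcal R_2$. We have $y^{n_2}/P_1=\sum_lA_{2l}v^l$ and $(K/v)^{-j}=\sum_kE_{2k}(-j;x)v^k$. Applying \eqref{Lag} over the ring $\cc^\infty(I_2)$ we get $y^{n_2}/P_1=\sum_{j\ge n_2}B_jK^j$. Since
\begin{equation}\label{Theta}
x\Theta_j'=x^{n_1-j\lambda}B_j
\end{equation}
and $Z_2H=0$, we obtain $Z_2(\sum\Theta_jH^j)=x^{n_1}\sum B_jK^j=x^{n_1}y^{n_2}/P_1$. Again $\sum\Theta_jH^j+T_0\log x$ belongs to $\mathcal R_2$ and vanishes at the origin, because $A_{20}(0)=-T_0$ when $n=(0,0)$. This proves \eqref{side2}.
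\end{proof}

The next lemma deals with the dependence on the parameters.

\begin{lem}\label{reg}
For a $\cc^\varpi$ family, the right-hand side of each formula in Theorem~\ref{A} is $\cc^\varpi$ on the domain stated there. For each $\lambda_0=p/q$, its product by some power of $\alpha$ extends $\cc^\varpi$ to $\{\lambda_0\}\times W$.
\end{lem}

\begin{proof}
The functions $L_\iota>0$, $M_{\iota k}$ and $A_{\iota k}$ are $\cc^\varpi$ on $I_\iota\times\hat W$. Each right-hand side is built from them by finitely many operations. Apart from the operators $\M_\beta$, these are sums, products, derivatives, real powers of positive $\cc^\varpi$ functions and composition with the sections. The operators with constant index have a negative index or are the $\M_0$ defined above, so they preserve the class $\cc^\varpi$ where they are used. The other indices have non-zero derivative in $\lambda$. By Proposition~\ref{mellin}, such an operator preserves the class $\cc^\varpi$ where its index is not in $\Z_{\ge0}$, and elsewhere it raises the order of the pole by at most one. This proves the second assertion.

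For the first one we list the non-constant indices. For each of them, assuming that it equals some $m\in\Z_{\ge0}$, we give a pair $(i',j')\ne(i,j)$ with $i'+\lambda j'=i+\lambda j$.
\[
\begin{array}{l|l|l}
\text{formula}&\text{index}&(i',j')\\\hline
(a),\ (b)&k/\lambda,\quad1\le k\le i&(i-k,j+m)\\
(a)&k\lambda,\quad1\le k\le j&(i+m,j-k)\\
(b)&k\lambda,\quad1\le k\le j-n_2^*&(i+m,j-k)\\
(b)&j\lambda-n_1&(i+n_1+m,0)\\
(c)&k/\lambda-n_2,\quad\max(n_1,1)\le k\le i&(i-k,n_2+m)
\end{array}
\]
The pair lies in $\Lambda_0$ for $(a)$ and in $\Lambda_n$ for $(b)$ and $(c)$. So $\lambda\in D^0_{ij}$ or $\lambda\in D^n_{ij}$, respectively.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
By Theorem~\ref{old} and Lemma~\ref{reg}, both sides of each formula are continuous on the stated domain. We may therefore assume that $\lambda$ is irrational. Define formal power series $F$, $G$ and $\G$ by
\[
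H\circ\sigma_1=s^\lambda F(s),\qquad H\circ\sigma_2=\G(s)=sG(s).
\]
Then $F(0),G(0)>0$, and Lemma~\ref{explicit} shows that
\begin{equation}\label{FG}
F^\beta=\sum_iF_i(\beta)s^i,\qquad G^\beta=\sum_jG_j(\beta)s^j.
\end{equation}

Apply Lemma~\ref{approx} to $f=-Y\log(x^\lambda y)$ and put $H_m=x^\lambda ye^{\phi_m}$. We get
\[
H_m(\sigma_2(D(s)))=H_m(\sigma_1(s))\big(1+O(s^{m\nu}|\log s|)\big).
\]
The functions $s^{-\lambda}H_m\circ\sigma_1$ and $s^{-1}H_m\circ\sigma_2$ are smooth at $s=0$, and their Taylor series agree with $F$ and $G$ modulo $s^m$. In particular $H_m\circ\sigma_2$ is a local diffeomorphism. Since $m$ is arbitrary, Taylor's formula and \eqref{Lag} give the asymptotic expansion
\[
D(s)\sim\G^{-1}\big(s^\lambda F(s)\big)=\sum_{j\ge0}\frac{G_j(-j-1)}{j+1}\,s^{\lambda(j+1)}F(s)^{j+1}.
\]
The exponents $i+\lambda j$ are pairwise distinct, so comparison with Theorem~\ref{old} proves $(a)$.

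For the time we have $T(s)=\int_{\gamma_s}x^{n_1}y^{n_2}dt$, and $x^{n_1}y^{n_2}=(x^{n_1}y^{n_2}+T_0P_1)-T_0Y\log x$. Lemma~\ref{approx} and the expansion of $D$ therefore give
\begin{equation}\label{Texp}
T(s)\sim\theta\circ\sigma_2\circ\G^{-1}\big(s^\lambda F(s)\big)-\theta\circ\sigma_1(s).
\end{equation}
By \eqref{side2}, $\theta\circ\sigma_2\circ\G^{-1}(z)=\sum_{l\ge n_2}z^l\,\Theta_l\circ\sigma_{21}\circ\G^{-1}(z)$. By \eqref{Lag} and \eqref{Theta}, for $j\ge n_2$ the coefficient of $z^j$ in this series is
\[
\Theta_j(\sigma_{210})+\sum_{l=n_2}^{j-1}\frac1{j-l}[s^{j-l-1}]\ \sigma_{21}'\,\sigma_{21}^{n_1-l\lambda-1}B_l(\sigma_{21})\,G^{l-j},
\]
which is $\tau_j$. Hence
\begin{equation}\label{tau}
\theta\circ\sigma_2\circ\G^{-1}(z)=\sum_{j\ge0}\tau_jz^j.
\end{equation}
Substituting \eqref{tau} and \eqref{side1} into \eqref{Texp} we obtain
\[
T(s)\sim T_0\log s+\sum_{j\ge0}\tau_js^{\lambda j}F^j+\frac{T_0}\lambda\log F-\sigma_{12}^{n_2}\sum_{k\ge n_1}C_k(\sigma_{12})\Big(\frac{\sigma_{11}}{L_1(\sigma_{12})}\Big)^k.
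\]
Since $[s^i]\log F=\partial_\beta F_i(0)$, this proves $(b)$ and $(c)$.
\end{proof}

We shall use repeatedly that a $\cc^\varpi$ function vanishing on $\{\alpha=0\}$ is $\alpha$ times a $\cc^\varpi$ function. It has the following consequence.

\begin{obs}\label{divide}
Suppose that $\alpha^mf(\lambda,\mu)$ extends $\cc^\varpi$ to $\{\lambda_0\}\times W$ for some $m$, and that $\ord f(\cdot,\mu)\le\ell$ for each $\mu$. Then $\alpha^\ell f$ extends $\cc^\varpi$ as well. Indeed, if $m>\ell$ then the extension of $\alpha^mf$ vanishes on $\{\alpha=0\}$, so that $m$ can be lowered by one.
\end{obs}

\begin{proof}[Proof of Corollary~\ref{B}]
Assertion $(a)$ follows from Theorem~\ref{A} and Lemma~\ref{reg} with $\varpi=\omega$. By $(a)$, each coefficient of the polynomials in $(b)$ becomes analytic near $\{\lambda_0\}\times W$ after multiplication by a power of $\alpha$. It is smooth there by Theorem~\ref{old}, so it is analytic by Remark~\ref{divide} with $\ell=0$.
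\end{proof}

\section{Poles and residues of the coefficients}\label{s3}

Throughout this section $\mu$ and $\lambda_0=p/q$ are fixed. An element of $\mathcal R_\iota$ that depends on $\lambda$ is called regular if each of its coefficients is smooth in $(u,\lambda)$ on $I_\iota\times J$, for some neighbourhood $J$ of $\lambda_0$. This neighbourhood may depend on the coefficient. Identities between series are understood coefficient by coefficient, for $\lambda\ne\lambda_0$ close to $\lambda_0$. By continuity it is enough to prove them for irrational $\lambda$.

The first step is the Poincar\'e--Dulac procedure, together with its extension along the separatrices.

\begin{lem}\label{normal}
There are unique series $a,b,g,\vartheta$ as described in \eqref{NF}, and $\kappa\ge\kappa_0$. Moreover, for $\iota=1,2$, the series $g$ and $\vartheta$ are the Taylor series of regular elements of $\mathcal R_\iota$ that satisfy \eqref{NF}.
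\end{lem}

\begin{proof}
Put $\varrho=P_1(0,0)$ and argue by induction on the total degree. If $(k,l)$ is not a multiple of $(p,q)$, the coefficient of $x^ky^l$ in the first equation of \eqref{NF} reads $\varrho(k-\lambda l)g_{kl}=r_{kl}$. Here $r_{kl}$ is regular and is determined by the previous steps, and so the same is true of $g_{kl}$. If $(k,l)=m(p,q)$ with $m\ge1$, it reads
\[
\varrho\,(m\alpha g_{kl}-a_m)=r_{kl}.
\]
This has a regular solution $g_{kl}$ if and only if the constant $a_m$ is the value of $-r_{kl}/\varrho$ at $\lambda_0$, and the solution is then unique. Once $g$ is known, the same argument gives $\vartheta$ and $b$.

The equation for $\vartheta_{kl}$ involves only the $\vartheta_{k'l'}$ with $k'\le k$ and $l'\le l$, and the $b_m$ with $mp\le k$ and $mq\le l$. By induction, $\vartheta_{kl}=0$ if $k<n_1$ or $l<n_2$, and $b_m=0$ if $mp<n_1$ or $mq<n_2$. Hence $\kappa\ge\kappa_0$.

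Next we look for $g=\sum g_k(u)v^k$ in $\mathcal R_\iota$. By \eqref{Z}, and since $\zeta$ is divisible by $v$, the equation takes the form $ug_k'-k\lambda_\iota g_k=h_k$, where $h_k$ is determined by $g_0,\dots,g_{k-1}$. Suppose that these functions are regular and have the Taylor series found above. Then $h_k$ is regular, and the first part of the proof provides a formal solution for $g_k$ with regular coefficients. By Lemma~\ref{lift} this formal solution is the Taylor series of a regular solution on $I_\iota$. This completes the induction. The argument for $\vartheta$ is the same.
\end{proof}

We keep the names $g$, $\vartheta$ and $\zeta$ for the elements of $\mathcal R_\iota$ just obtained, and we put $\theta^*=\vartheta-T_0\log x$. Define regular power series $F^*$, $G^*$, $\zeta_1$ and $\zeta_2$ in $s$ by
\[
(x^\lambda ye^g)\circ\sigma_1=s^\lambda F^*,\qquad(x^\lambda ye^g)\circ\sigma_2=sG^*,\qquad\zeta_\iota=\zeta\circ\sigma_\iota.
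\]
Since $\zeta=x^\alpha(x^\lambda ye^g)^q$, we have
\begin{equation}\label{zeta}
\zeta_1=s^p(F^*)^q(\sigma_{11}/s)^\alpha,\qquad\zeta_2=s^q(G^*)^q\sigma_{21}^\alpha.
\end{equation}
Write $e^{\beta\Phi}=\sum\Gamma_m(\beta)\zeta^m$ and $\Psi=\sum\Psi_m\zeta^m$, and set $\Xi_{j/q}=0$ if $q$ does not divide $j$. Together with Theorem~\ref{A}, the next result gives the whole polar part of every coefficient in terms of the polynomials $\Gamma_m$, $\Psi_m$ and $\Xi_m$ in $1/\alpha$.

\begin{prop}\label{polar}
We have $F\equiv F^*$ modulo $s^p$, $G\equiv G^*$ modulo $s^q$, and
\begin{gather}
F_i(\beta)=\sum_{m\le i/p}\Gamma_m(\beta)\,[s^i](F^*)^\beta\zeta_1^m,\qquad
G_j(\beta)=\sum_{m\le j/q}\Gamma_m(\beta)\,[s^j](G^*)^\beta\zeta_2^m,\label{pFG}\\
T_{i0}=\text{\rm a regular function}-\sum_{\kappa\le m\le i/p}\Psi_m\,[s^i]\zeta_1^m.\label{pT}
\end{gather}
For $j\ge n_2^*$,
\begin{equation}\label{ptau}
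\tau_j=\Xi_{j/q}\,\sigma_{210}^{\alpha j/q}+\frac1j[s^{j-1}](\theta^*\circ\sigma_2)'G^{-j}
+\sum_{\kappa\le m<j/q}\frac{m\alpha\,\Xi_m}{j-mq}[s^{j-mq-1}]\,\sigma_{21}'\sigma_{21}^{m\alpha-1}G^{mq-j}.
\end{equation}
The series $(\theta^*\circ\sigma_2)'$ is regular and divisible by $s^{n_2^*-1}$.
\end{prop}

\begin{proof}
From \eqref{NF} we get $Y\zeta=P_1\zeta(\alpha+qa(\zeta))$. Hence $Y\Phi(\zeta)=-P_1a(\zeta)$ and $Y\Psi(\zeta)=P_1b(\zeta)$. By the uniqueness in Lemma~\ref{formal},
\[
\phi=g+\Phi(\zeta),\qquad\theta=\theta^*+\Psi(\zeta)
\]
along both separatrices. Thus $F=F^*e^{\Phi(\zeta_1)}$ and $G=G^*e^{\Phi(\zeta_2)}$, which proves the congruences and \eqref{pFG}. Formula \eqref{pT} follows from \eqref{Texp}, because $\tau_0=\theta^*(\sigma_2(0))$ is regular. Along $y=0$, both $\theta$ and $\Psi(\zeta)$ are divisible by $y^{n_2}$, by \eqref{side2} and because $\kappa q\ge n_2$. So $\theta^*$ is divisible by $y^{n_2}$ as well, which gives the last assertion.

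Finally, \eqref{Lag} shows that $\Psi(\zeta)=\sum_{m\ge\kappa}\Xi_m(\zeta e^{q\Phi(\zeta)})^m$, and we have $\zeta e^{q\Phi(\zeta)}=x^\alpha H^q$. By \eqref{tau},
\[
\sum_j\tau_jz^j=\theta^*\circ\sigma_2\circ\G^{-1}(z)+\sum_{m\ge\kappa}\Xi_m\,z^{mq}\,\sigma_{21}^{m\alpha}\circ\G^{-1}(z).
\]
Applying \eqref{Lag} to each term gives \eqref{ptau}.
\end{proof}

\begin{lem}\label{degree}
As polynomials in $1/\alpha$, the following holds.
\begin{enumerate}[$(a)$]
\item $\Gamma_m(\beta)$ has degree at most $\lfloor m/d\rfloor$. If $m=rd$, its coefficient of $\alpha^{-r}$ is $\binom{-\beta/(dq)}r(qa_d)^r$.
\item $\Psi_m$ and $\Xi_m$ vanish for $m<\kappa$, and otherwise have degree at most $1+\lfloor(m-\kappa)/d\rfloor$. If $m=\kappa+rd$, their coefficients of $\alpha^{-r-1}$ are, respectively,
\[
\frac{b_\kappa}m(-qa_d)^r\qquad\text{and}\qquad\frac{b_\kappa}m\binom{m/d-1}r(qa_d)^r.
\]
\end{enumerate}
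These assertions remain true if $d$ and $\kappa$ are replaced by smaller positive integers.
\end{lem}

\begin{proof}
If $d=\infty$ then $\Phi=0$ and $\Psi_m=\Xi_m=b_m/(m\alpha)$, only $r=0$ occurs, and the result is clear. Otherwise give the monomial $\alpha^{-r}\zeta^m$ the weight $m-rd$, and put $U=1+qa_d\zeta^d/\alpha$. All the monomials of $1+qa/\alpha$ have non-negative weight, and its part of weight zero is $U$. By \eqref{Phi}, the monomials of $\Phi$ and $e^{\beta\Phi}$ also have non-negative weight, and the parts of weight zero are $-\frac1{dq}\log U$ and $U^{-\beta/(dq)}$. This proves $(a)$.

The series $b(1+qa/\alpha)^{-1}$ and $b(1+qa/\alpha)^{-1}e^{-mq\Phi}$ have only monomials of weight at least $\kappa$. Their parts of weight $\kappa$ are $b_\kappa\zeta^\kappa U^{-1}$ and $b_\kappa\zeta^\kappa U^{m/d-1}$. Their coefficients of $\zeta^m$ are $m\alpha\Psi_m$ and $m\alpha\Xi_m$, and $(b)$ follows. We have used only that $a=O(\zeta^d)$ and $b=O(\zeta^\kappa)$.
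\end{proof}

\begin{proof}[Proof of Theorem~\ref{thC}]
We begin with the upper bounds. By \eqref{pFG} and Lemma~\ref{degree},
\begin{equation}\label{ordFG}
\ord F_i(\beta)\le\lfloor i/(dp)\rfloor,\qquad\ord G_j(\beta)\le\lfloor j/(dq)\rfloor.
\end{equation}
With Theorem~\ref{A}$(a)$ this gives the bound for $\Delta_{ij}$. The assertions on $T_{i0}$ follow in the same way from \eqref{pT}.

Consider now \eqref{ptau}. Its second summand involves $G_k(-j)$ only for $k\le j-n_2^*$, so it has order at most $\ell_j$. Thanks to the factor $\alpha$, each term of the last sum has order at most
\begin{equation}\label{cross}
\fl{\frac{m-\kappa}d}+\fl{\frac{j-mq-1}{dq}}\le\fl{\frac{j-\kappa q-1}{dq}}\le\ell_j,
\end{equation}
where we use that $\kappa q\ge n_2^*$. The same inequality and Lemma~\ref{degree} show that $\Xi_{j/q}$ has degree at most $\ell_j+1$. Hence $\ord\tau_j\le\ell_j+\chi_j$, and $\lim\alpha^{\ell_j+1}\tau_j\ne0$ if $\chi_j=1$. All limits here and below are taken as $\lambda\to\lambda_0$. The bound for $T_{ij}$ follows from Theorem~\ref{A}$(b)$.

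Next we compute some leading terms. By \eqref{zeta}, \eqref{pFG}, \eqref{pT} and Lemma~\ref{degree},
\begin{align}
\lim\alpha^rF_{rdp}(\beta)&=\binom{-\beta/(dq)}r(qa_d)^rF(0)^{\beta+rdq},\label{l1}\\
\lim\alpha^rG_{rdq}(\beta)&=\binom{-\beta/(dq)}r(qa_d)^rG(0)^{\beta+rdq},\label{l2}\\
\lim\alpha^{r+1}T_{mp,0}&=-\frac{b_\kappa}m(-qa_d)^rF(0)^{mq}\qquad\text{for }m=\kappa+rd,\label{l3}
\end{align}
where $F(0)$ and $G(0)$ are evaluated at $\lambda_0$. The limit \eqref{l1} is non-zero if $\beta>0$, the limit \eqref{l2} is non-zero if $-\beta>rdq$, and \eqref{l3} is always non-zero. This proves the last assertion of the theorem.

It remains to prove equality for generic sections. Let $f$ be one of $F_i(\beta)$ with $\beta>0$, $G_j(-j-1)$, $\tau_j$, or $T_{i0}$ with $i\ge\kappa p$. Let $\ell$ be the bound obtained above for its order. The function $f$ depends on the sections only through their $(i+j+1)$-jet. Regard this jet as an additional parameter. The proof of Lemma~\ref{reg} and Remark~\ref{divide} show that $\alpha^\ell f$ is smooth in $\lambda$ and the jet. Thus $\lim\alpha^\ell f$ is a continuous function of the jet at $\lambda_0$, and the set where it is non-zero is open. Since a finite intersection of open dense sets is open and dense, it suffices to show that this set is dense. In each case we perturb an arbitrary pair of sections.

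\begin{enumerate}[1.]
\item \emph{The factor $F_i(\beta)$.} Write $i=i_0+i'$ with $i_0=\ell dp$. If $i'=0$ we apply \eqref{l1}. Otherwise replace $\sigma_1(s)$ by $\sigma_1(s+\varepsilon s^{i'+1})$. This performs the same substitution in $\sum_kF_k(\beta)s^{\lambda\beta+k}$, so $F_i(\beta)$ becomes
\[
\sum_{0\le l\le i/i'}\binom{\lambda\beta+i-li'}l\varepsilon^lF_{i-li'}(\beta).
\]
The new limit is a polynomial in $\varepsilon$ whose linear coefficient is $(\lambda_0\beta+i_0)\lim\alpha^\ell F_{i_0}(\beta)\neq0$. So it is non-zero for all small $\varepsilon\ne0$.

\item \emph{The coefficient $T_{i0}$.} Write $i=i_0+i'$ with $i_0=(\kappa+(\ell-1)d)p$. If $i'=0$ we apply \eqref{l3}. Otherwise we make the same substitution, which turns $T(s)$ into $T(s+\varepsilon s^{i'+1})$. The new limit is again a polynomial in $\varepsilon$. Its linear coefficient is $i_0\lim\alpha^\ell T_{i_00}\ne0$.

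\item \emph{The factor $G_j(-j-1)$.} Write $j=j_0+j'$ with $j_0=\ell dq$. If $j'=0$ we apply \eqref{l2}. Otherwise replace $\sigma_2$ by $\sigma_2\circ\rho^{-1}$, where $\rho(s)=s+\varepsilon s^{j'+1}$. Then $\G^{-1}$ becomes $\rho\circ\G^{-1}$. By \eqref{Lag}, $G_j(-j-1)$ changes by $\varepsilon(j'+1)G_{j_0}(-j-1)$, and $\lim\alpha^\ell G_{j_0}(-j-1)\ne0$ by \eqref{l2}.

\item \emph{The factor $\tau_j$.} We may assume $\chi_j=0$, so that $\ell=\ell_j$. Put $l=j-\ell dq\ge n_2^*$ and move each point $\sigma_2(s)$ along its orbit by the time $\varepsilon s^l$ of $X_\np$. This gives a smooth section. Indeed, if $\varphi$ is the flow of $Y$, the new section is $\varphi(t,\sigma_2(s))$, where $t$ solves
\[
\int_0^t(x^{n_1}y^{n_2})\big(\varphi(t',\sigma_2(s))\big)\,dt'=\varepsilon s^l.
\]
The integrand is $s^{n_2}$ times a positive smooth function and $l\ge n_2$. So the implicit function theorem gives a solution $t$ that is smooth in $(s,\varepsilon,\lambda)$ and vanishes for $\varepsilon=0$.

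The Dulac map and $F$ do not change, and the Dulac time becomes $T+\varepsilon D^l$. By \eqref{Lag} and Theorem~\ref{A}$(b)$, $\tau_j$ changes by $\varepsilon\frac ljG_{\ell dq}(-j)$. Since $j>\ell dq$, we have $\lim\alpha^\ell G_{\ell dq}(-j)\ne0$ by \eqref{l2}.
\end{enumerate}
In all cases the limit is non-zero for arbitrarily small perturbations of the jet, as required.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{D}]
For $\Delta_{ij}$ and $T_{i0}$ the bounds of Theorem~\ref{thC} are largest when $d=1$ and $\kappa=\kappa_0$, and then they are the stated ones. For $T_{ij}$, note that $\ell_j+\chi_j$ is the maximum of $\ell_j$ and the degree of $\Xi_{j/q}$. We have $\ell_j\le\lfloor(j-n_2^*)/q\rfloor$. If $j=mq$, the right-hand side equals $m-\lceil n_2^*/q\rceil$, while $\Xi_m$ is zero or has degree at most $1+m-\kappa_0$. The latter number exceeds the former exactly when $\bar\chi_j=1$, and then it does so by one. By Lemma~\ref{degree}, these bounds for $\ell_j$ and for the degree are attained when $d=1$ and $\kappa=\kappa_0$. The extension property now follows from Lemma~\ref{reg} and Remark~\ref{divide}.

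Every jet of sections is realized by polynomials. So, by Theorem~\ref{thC}, optimality follows once we find a polynomial family with $d=1$ and $\kappa=\kappa_0$. On $\mathscr U=(-1,+\infty)^2$ take
\[
P_1=1+x^{\kappa_0p-n_1}y^{\kappa_0q-n_2},\qquad P_2=(-\lambda+x^py^q)P_1.
\]
Then $g=0$, $\zeta=x^py^q$ and $a=\zeta$, so $d=1$. The second equation in \eqref{NF} becomes
\[
\big(x\partial_x+(-\lambda+\zeta)y\partial_y\big)\vartheta=x^{n_1}y^{n_2}/P_1+T_0-b(\zeta).
\]
The coefficient of $\zeta^{\kappa_0}$ on the left is $\kappa_0\alpha\,\vartheta_{\kappa_0p,\kappa_0q}+(\kappa_0-1)q\,\vartheta_{(\kappa_0-1)p,(\kappa_0-1)q}$. The first term vanishes at $\lambda_0$, and the second one is zero by the proof of Lemma~\ref{normal}. So $b_{\kappa_0}$ is the coefficient of $\zeta^{\kappa_0}$ in $x^{n_1}y^{n_2}/P_1$. It equals $1/2$ if $n=\kappa_0(p,q)$ and $-1$ otherwise. Hence $\kappa=\kappa_0$.
\end{proof}

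We end the section with the Laurent coefficients of the orders given in Corollary~\ref{D}. For $\Delta_{ij}$ and $T_{ij}$ they are obtained by multiplying the limits below as in Theorem~\ref{A}. For the coefficients treated in \cite{MV24}, compare with Propositions 3.2 to 3.5 there.

\begin{prop}\label{res}
Put $c=qa_1$ and write $i=rp+i'$ with $0\le i'<p$. The right-hand sides below are regular and are evaluated at $\lambda_0$.
\begin{enumerate}[$(a)$]
\item If $j=tq+j'$ with $0\le j'<q$, then
\[
\lim\alpha^rF_i(\beta)=\binom{-\beta/q}rc^rF_{i'}(\beta+rq),\qquad\lim\alpha^tG_j(\beta)=\binom{-\beta/q}tc^tG_{j'}(\beta+tq).
\]
\item If $r\ge\kappa_0$, then $\displaystyle\lim\alpha^{r-\kappa_0+1}T_{i0}=-\frac{b_{\kappa_0}}r(-c)^{r-\kappa_0}F_{i'}(rq)$.
\item Let $j=tq+j'$ with $t\ge0$ and $n_2^*\le j'<n_2^*+q$. If $\bar\chi_j=1$, then $\lim\alpha^{t+1}\tau_j=\frac{qb_{\kappa_0}}j\binom{j/q-1}tc^t$. If $\bar\chi_j=0$, then
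\[
\lim\alpha^t\tau_j=\binom{j/q-1}tc^t\,\tau_{j'}+\frac{q\,b_{j'/q+1}}j\binom{j/q-1}{t-1}c^{t-1},
\]
where the last term is present only if $q$ divides $j$ and $t\ge1$.
\end{enumerate}
\end{prop}

\begin{proof}
We use Lemma~\ref{degree} with $(d,\kappa)$ replaced by $(1,\kappa_0)$. In \eqref{pFG} and \eqref{pT} only the largest value of $m$ contributes to the limit. Then \eqref{zeta} and the congruences in Proposition~\ref{polar} give $(a)$ and $(b)$. If $\bar\chi_j=1$, then $j/q=\kappa_0+t$ and only the first summand of \eqref{ptau} contributes, which gives the first formula in $(c)$.

Suppose that $\bar\chi_j=0$. If $q$ divides $j$ then $\kappa_0\ge j'/q+1$. Lemma~\ref{degree}, with $\kappa$ replaced by $j'/q+1$, shows that the first summand of \eqref{ptau} yields the last term in $(c)$, and that this summand is zero for $\tau_{j'}$. For the other two summands we use the following identity. Let $h$ be a regular series divisible by $s^{k-1}$, and let $J=J_0+lq$ with $1\le k\le J_0<k+q$. Then $(a)$ gives
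\begin{equation}\label{aux}
\lim\frac{\alpha^l}J[s^{J-1}]hG^{-J}=\binom{J/q-1}lc^l\,\frac1{J_0}[s^{J_0-1}]hG^{-J_0},
\end{equation}
because $\frac{J_0}J\binom{J/q}l=\binom{J/q-1}l$. Thus the second summand of $\tau_j$ contributes $\binom{j/q-1}tc^t$ times that of $\tau_{j'}$.

Finally put $j''=j'-\kappa_0q<q$. If $j''\le0$, the third summand of $\tau_{j'}$ is empty, and by \eqref{cross} that of $\tau_j$ is empty or has order less than $t$. If $j''>0$, let $S$ be the value at $\lambda_0$ of the third summand of $\tau_{j'}$, namely $S=\frac{b_{\kappa_0}}{j''}[s^{j''-1}]\sigma_{21}'\sigma_{21}^{-1}G^{-j''}$. By Lemma~\ref{degree} and \eqref{aux}, the term $m=\kappa_0+k$ of the third summand of $\tau_j$ contributes
\[
\binom{\kappa_0+k-1}k\binom{j''/q+t-k-1}{t-k}c^tS,\qquad0\le k\le t.
\]
By Vandermonde's identity these contributions add up to $\binom{j/q-1}tc^tS$. This proves $(c)$.
\end{proof}

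\section{First coefficients in the asymptotic expansions}\label{s4}

We illustrate the results and relate them to \cite{MV24}. Differentiating a product shows that
\begin{equation}\label{shuffle}
\M_\beta f\cdot\M_\gamma h=\M_{\beta+\gamma}\big(f\M_\gamma h+h\M_\beta f\big)\qquad\text{if }\beta,\gamma,\beta+\gamma\notin\Z_{\ge0}.
\end{equation}

\begin{ex}
Take $\sigma_1(s)=(s,1)$ and $\sigma_2(s)=(1,s)$. Then $\Delta_{00}=L_2(1)/L_1^\lambda(1)$, and Theorem~\ref{A} reduces to
\[
\Delta_{ij}=\frac{\Delta_{00}^{j+1}}{j+1}\,\frac{E_{1i}(\lambda(j+1);1)}{L_1^i(1)}\,\frac{E_{2j}(-j-1;1)}{L_2^j(1)},\qquad
T_{ij}=\frac{E_{1i}(\lambda j;1)}{L_1^{i+\lambda j}(1)}\,(\M_{j\lambda-n_1}B_j)(1)\quad\text{for }j\ge n_2^*.
\]
If $n\ne(0,0)$ and $i\ge\max(n_1,1)$, then $T_{i0}=-C_i(1)/L_1^i(1)$. Put $m_{\iota k}=(\M_{k\lambda_\iota}M_{\iota k})(1)$. By \eqref{E} and \eqref{shuffle},
\[
E_{\iota1}(\beta;1)=-\beta m_{\iota1},\qquad E_{\iota2}(\beta;1)=\tfrac12\beta(\beta+1)m_{\iota1}^2-\beta m_{\iota2}.
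\]
So the first two coefficients of the Dulac map that are not covered by \cite{MV24} are
\[
\Delta_{20}=\frac{\Delta_{00}}{L_1^2(1)}\Big(\frac{\lambda(\lambda+1)}2m_{11}^2-\lambda m_{12}\Big),\qquad
\Delta_{02}=\frac{\Delta_{00}^3}{L_2^2(1)}\big(m_{21}^2+m_{22}\big).
\]
\end{ex}

\begin{ex}\label{model}
With the same sections take $P_1=1$ and $P_2=-\lambda+x^py^q$. Here $d=1$, $H=x^\lambda y(1+qx^py^q/\alpha)^{-1/q}$, and
\[
D(s)=s^\lambda\Big(1+\frac q\alpha\big(s^p-s^{\lambda q}\big)\Big)^{-1/q}.
\]
Therefore $\Delta_{rp,tq}=(-1)^t\binom{-1/q}{r+t}\binom{r+t}r(q/\alpha)^{r+t}$, in agreement with Proposition~\ref{res}. All the other $\Delta_{ij}$ vanish identically. So the condition on the sections in Theorem~\ref{thC} cannot be dropped.
\end{ex}

\begin{obs}
The functions $M_\iota$, $A_\iota$ and $B_2$ of \cite{MV24} are our $M_{\iota1}$, $A_{\iota n_\iota}$ and $B_{n_2+1}$. The expressions given there for $T_{n_1+1,0}$ and $T_{20}$ differ from ours by an application of \eqref{shuffle}. This introduces $\M_{1/\lambda}M_{11}$, which explains the values $\lambda=1/k$ excluded in that paper.

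There is one discrepancy. For $n_2=0$, the formula for $T_{02}$ in the arXiv version of \cite[Theorem~A]{MV24} ends with the term $-\sigma_{211}S_2/(2\sigma_{210}P_1(\sigma_{210},0))$, where $S_2=-\Delta_{01}/\Delta_{00}^2$. Theorem~\ref{A} gives this term without the factor $2$ in the denominator. As a check, take $n=(1,0)$, $P_1=1$, $P_2=-\lambda$, $\sigma_1(s)=(s,1)$ and $\sigma_2(s)=(1+s,s)$. Then $D(1+D)^\lambda=s^\lambda$ and $T=1+D-s$. Hence $T_{02}=-\lambda$, whereas the formula with the factor $2$ gives $-\lambda/2$.
\end{obs}

\appendix
\section{The incomplete Mellin transform}\label{ap}

The following result is \cite[Theorem B.1]{MV24}, where $\M_\beta f$ is denoted by $\hat f(\beta,\cdot)$.

\begin{prop}\label{mellin}
Let $I$ be an open interval containing $0$, let $U$ be an open subset of a Euclidean space, and let $f\in\cc^\varpi(I\times U)$. For $\beta\notin\Z_{\ge0}$ the equation $u\partial_uh-\beta h=f$ has a unique smooth solution $h=\M_\beta f$ on $I$. It is $\cc^\varpi$ on $(\R\setminus\Z_{\ge0})\times I\times U$, and for each $m\in\Z_{\ge0}$ the function $(m-\beta)\M_\beta f$ extends $\cc^\varpi$ to $\beta=m$. For $u>0$ and any non-negative integer $k>\beta$,
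\[
\M_\beta f(u)=\sum_{m<k}\frac{f^{(m)}(0)}{m!\,(m-\beta)}u^m+u^\beta\int_0^u\Big(f(z)-\sum_{m<k}\frac{f^{(m)}(0)}{m!}z^m\Big)\frac{dz}{z^{\beta+1}}.
\]
\end{prop}

In Section~\ref{s3} we use that the only obstruction to a regular solution at a resonance is a formal one.

\begin{lem}\label{lift}
Let $\beta(\lambda)$ be smooth near $\lambda_0$, and let $f(u;\lambda)$ be smooth on $I\times J$ for some neighbourhood $J$ of $\lambda_0$. Suppose that $uh'-\beta h=f$ has a formal solution $\sum h_m(\lambda)u^m$ whose coefficients are smooth near $\lambda_0$. Then, after shrinking $J$, it has a smooth solution on $I\times J$ with this Taylor series.
\end{lem}

\begin{proof}
Take a positive integer $k>\beta(\lambda_0)$ and put $V=\sum_{m<k}h_mu^m$. Shrink $J$ so that $V$ is smooth and $\beta<k$ on it. Then $f-(uV'-\beta V)=u^k\tilde f$ with $\tilde f$ smooth on $I\times J$. By Proposition~\ref{mellin}, $h=V+u^k\M_{\beta-k}\tilde f$ is a smooth solution. Its Taylor coefficients of order $m\ge k$ are determined by the equation, since $m\ne\beta$. So they are equal to the $h_m$.
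\end{proof}

\end{document}
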